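# On the Hardness of Tool Switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tool switching problem asks for an order of independent jobs that minimizes the number of loads into a small fast memory. We study how well it can be approximated. We first prove that a ratio of $c\log n$ on $n$ jobs is NP-hard for some $c>0$, which rules out constant-factor algorithms. We then show that under the randomized exponential time hypothesis (ETH), no polynomial-time algorithm has ratio $n^{1-\varepsilon}$. This is essentially tight, since every order of the jobs gives ratio $n$. Finally, we show that under ETH, an almost polynomial ratio remains hard when each job needs only two tools, even for algorithms that may use a much larger memory.

## 1 Introduction

Tool switching describes the cost of running independent jobs that share a small fast memory. It comes from flexible manufacturing, where a machine keeps a limited number of tools in its magazine, and each job needs certain tools to be present together. Fetching a tool from storage is slow, so jobs with similar needs should run close to each other. The same question arises when a database join reads pairs of pages into a buffer. In effect, the problem is offline paging where we may also choose the order of the requests.

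An instance consists of $m$ tools, a capacity $C$, and $n$ jobs, each of which is a set of at most $C$ tools. The magazine is initially empty, and three operations are available:

1. **Load:** if the magazine holds fewer than $C$ tools, add a tool to it.
2. **Remove:** take a tool out of the magazine.
3. **Process:** if all tools of a job are in the magazine, complete this job.

A *schedule* is a sequence of operations that completes every job. Its *cost* is the number of loads, and $\mathrm{opt}$ denotes the minimum cost.

The best schedule for a given order of the jobs is easy to find, but choosing the order is NP-hard. In 1999, Crama and van de Klundert [5] showed that the standard heuristics have poor worst-case ratios. To the best of our knowledge, it has remained open whether any polynomial-time algorithm has a constant ratio. We answer this in the negative, and we determine the best possible ratio up to a factor of $n^\varepsilon$ under the randomized ETH.

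Our starting point is the *input group* technique that Papp and Wattenhofer [19] used for red-blue pebbling. They build tasks that need the entire fast memory, so that a solution is just an order of the tasks, and its cost is determined by their overlaps. Completely full jobs can only give constant-factor hardness in our setting. We therefore use jobs that fill the magazine almost completely, and we encode a hard problem in the choice of the few tools that stay outside.

Sections 3 and 4 collect the basic tools and compare the variants of the problem. In Section 5, we prove that a logarithmic ratio is NP-hard. Our main result is in Section 6, where we rule out the ratio $n^{1-\varepsilon}$. Finally, Section 7 treats jobs with two tools, and algorithms with an enlarged magazine.

## 2 Related Work

The problem was formulated by Tang and Denardo [20]. They showed that for a fixed order, it is optimal to keep the tools that are needed soonest, as in Belady's paging rule [1]. Crama et al. [4] proved NP-hardness for every fixed $C\ge2$. The case of two tools per job was studied for database joins in [17]. Most later work concerns heuristics and exact methods; see the survey [3], or [14, 16] for recent examples.

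The closest work is [5], which analyzes heuristics and relates several tool management problems to clique and set covering problems. In particular, the link between Set Cover and magazines with $C=m-1$ is an old observation. This link alone gives no superconstant gap for our cost, since such instances always have $m\le\mathrm{opt}<2m$ when all tools are used.

In red-blue pebbling [9], Papp and Wattenhofer [19] used input groups to prove NP-hardness, and to rule out ratios below 2 in the one-shot model under the unique games conjecture. Stronger bounds for pebbling followed in [2]. These inapproximability results use dependencies between computations, and they do not charge for reading the inputs for the first time. Tool switching has no dependencies, and it charges for every load.

Our two ETH-based results start from Manurangsi's reduction for Densest $k$-Subgraph [15]. The idea of turning a set of edges with few endpoints into a large set intersection is due to Lin [13]; see also [21] for the hardness of such intersection problems. In Section 7, we use randomized satisfying assignments to obtain a covering problem, as Feige and Kilian [8] did for the chromatic number. Our gadget for this is a variant of known secret-sharing constructions [11, 12].

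## 3 Basic properties and observations

**Simple bounds.** The optimum is at least the size of the largest job. If we load tools only when the next job needs them, then each job costs at most its size. Hence any order of the jobs is an $n$-approximation.

**Full jobs and holes.** A job of size exactly $C$ is an input group in the sense of [19]: when it is processed, the content of the magazine is known. If all jobs have this size, then moving from job $J$ to job $J'$ costs $|J'\setminus J|$. This is a metric, so a minimum spanning tree gives a 2-approximation.

To go beyond constants, we leave a small amount of freedom. We call a tool outside the magazine a *hole*. There are always at least $m-C$ holes, and a job can be processed exactly when it contains none of them. We can thus define a job by listing the holes that it allows.

**Covers and phases.** We bound costs by the following lemma. Its second part is the usual partitioning argument for I/O lower bounds [9].

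**Lemma 1.** *(a) If there are $Q$ sets of at most $C$ tools such that each job is contained in one of them, then $\mathrm{opt}\le QC$.*

*(b) Let $x\ge0$ be an integer, and assume that no set of at most $C'+x$ tools contains more than $\beta$ jobs. Then every schedule for capacity $C'$ has cost at least $(x+1)(n/\beta-1)$.*

*Proof.* For (a), we load the $Q$ sets one after the other. For (b), cut the schedule into phases, each ending with its $(x+1)$-th load, except possibly the last. The jobs of a phase only use the tools present at its start and those of its first $x$ loads. Hence each phase completes at most $\beta$ jobs. A schedule of cost $T$ has at most $T/(x+1)+1$ phases, and the claim follows. ∎

**Sources of hardness.** ETH implies that 3SAT with $\mu$ clauses cannot be solved in time $2^{o(\mu)}$ [10]. The randomized ETH gives the same for bounded-error algorithms. We use two known results.

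**(H1)** [6, 18] There are constants $a,d,\eta>0$ and a polynomial-time reduction that maps a 3-CNF formula with $\mu$ clauses to a 3-CNF formula $\varphi$ with $O(\mu\log^a\mu)$ clauses, where each variable occurs in at least one and at most $d$ clauses. If the input is satisfiable, then so is $\varphi$. Otherwise, every assignment violates at least an $\eta$ fraction of the clauses of $\varphi$.

For a formula $\varphi$ on $\nu$ variables, let $G(\varphi,\ell)$ be the graph whose vertices are the assignments to sets of exactly $\ell$ variables. Two vertices are adjacent if they are consistent, and their union satisfies every clause whose variables it assigns completely. Let $k=\binom\nu\ell$. The restrictions of any satisfying assignment form a clique of size $k$.

**(H2)** [15] For all $d,\eta>0$, there is a $\gamma>0$ with the following property. Assume that each variable of the 3-CNF formula $\varphi$ occurs in at least one and at most $d$ clauses, and every assignment violates at least an $\eta$ fraction of the clauses. If $\nu^{3/4}/\gamma\le\ell\le\nu/2$, then any $k$ vertices of $G(\varphi,\ell)$ span at most $\delta\binom k2$ edges, where $\delta=2^{-\gamma\ell^4/\nu^3}$.

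We always take $\ell=\lceil\nu/\log^{a+1}\nu\rceil$. The graph then has $N=2^\ell k=2^{o(\mu)}$ vertices, and $\delta\to0$. We may assume that $\nu$ exceeds any given constant, since smaller formulas can be solved directly. By averaging, (H2) also shows that any $v\ge k$ vertices span at most $\delta\binom v2$ edges.

## 4 Variants of the problem

Some papers only count *switches*, so the initial content of the magazine is free. If more than $C$ tools are used, then the optimum in this variant is $\mathrm{opt}-C$, because the first $C$ distinct tools of a schedule can be loaded in advance. A solution with at most $\rho(\mathrm{opt}-C)$ switches has at most $\rho\cdot\mathrm{opt}$ loads. Hence lower bounds on the ratio for loads also hold for switches.

In *job grouping*, the goal is to split the jobs into as few groups as possible, such that each group uses at most $C$ tools in total. This is bin packing with overlapping items. Our main result also applies to this variant.

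The table summarizes our lower bounds.

| Assumption | Instances | Capacity of the algorithm | Ratio ruled out |
|---|---|---|---|
| P $\ne$ NP | general | $C$ | $c\log n$ |
| randomized ETH | general | $C$ | $n^{1-\varepsilon}$ |
| ETH | two tools per job | $n^{1/(\log\log n)^c}\cdot C$ | $n^{1/(\log\log n)^c}$ |

## 5 NP-hardness of a logarithmic ratio

We begin with a reduction from Set Cover. For some $c_0>0$, it is NP-hard to approximate this problem within $c_0\log L$ on instances of size $L$ [7].

A single hole can run through the sets of a cover, but this costs less than loading each tool once. We therefore force the schedule to repeat the cover many times with the same tools. The repetitions are separated by a second part of the magazine, which every job fills completely.

**Theorem 2.** *There is a constant $c>0$ such that approximating tool switching within a factor of $c\log n$ is NP-hard.*

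*Proof.* Consider a Set Cover instance of size $L$ with $s\ge2$ sets and optimum $K$. Let $b=\lceil\log_2s\rceil$ and $w=bs$. We take $w$ disjoint copies of the instance, with combined universe $U$ and combined family $\mathcal S$. Then $|\mathcal S|=ws$, and each element lies in at least one and at most $s$ sets.

Every set in $\mathcal S$ is a tool. We also add $2bs$ *clock tools*, indexed by $[b]\times\{0,1\}\times[s]$. For each $\tau\in\{0,1\}^b$, let
$$Y_\tau=\{(i,\tau_i,j): i\in[b],\ j\in[s]\}.$$
We set $C=bs+|\mathcal S|-1$. For each $u\in U$ and each $\tau$, we create the job
$$J(u,\tau)=Y_\tau\cup\{S\in\mathcal S: u\notin S\}.$$
Its size is between $bs+|\mathcal S|-s$ and $C$.

We first describe a cheap schedule. Fix a cover of $U$ with $wK$ sets. For each $\tau$, we load $Y_\tau$, and keep all tools of $\mathcal S$ but one in the magazine. The hole runs through the cover, at a cost of 1 per move. When the hole is $S$, we process all jobs $J(u,\tau)$ with $u\in S$. Thus
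$$\mathrm{opt}\le|\mathcal S|+2^b(bs+wK)\le3\cdot2^bwK.$$

Now take any schedule of cost $T$, and consider the $T$ periods that last from a load until just before the next load (or the end). All jobs of a period are contained in the magazine at the start of the period. Two jobs with different $\tau$ together need at least $bs+s$ clock tools and $|\mathcal S|-s$ other tools, which is more than $C$. Hence all jobs of a period have the same $\tau$.

Since $Y_\tau$ is present in such a period, some $S\in\mathcal S$ is a hole. Every job $J(u,\tau)$ of the period then has $u\in S$. Choosing one such hole per period, the periods of each $\tau$ give a cover of $U$. For some $\tau$, this cover has at most $T/2^b$ sets, and for some copy of the original instance, it contains a cover with at most $T/(2^bw)$ sets.

A $\rho$-approximate schedule therefore yields a $3\rho$-approximate cover in polynomial time. As $n$ is polynomial in $L$, the theorem follows. ∎

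This already settles the question of constant ratios. However, the argument cannot give more than a logarithmic gap, because Set Cover has a logarithmic approximation. For a larger gap, we need many holes at the same time.

## 6 $n^{1-\varepsilon}$-inapproximability

We now let the tools be the edges of a graph. Each job selects a random set of vertices, keeping each with probability $p$, and it allows the edges inside this set as holes. If the holes touch $v$ vertices, then about a $p^v$ fraction of the jobs can be processed. A constant-factor gap in $v$ thus becomes a gap in the exponent.

This only shows that one clique serves many jobs, whereas a schedule must serve all of them. We solve this by taking many copies of the graph, so that each job allows the clique in at least one copy.

**Theorem 3.** *Assume the randomized ETH. For every $\varepsilon>0$, no polynomial-time algorithm approximates tool switching within a factor of $n^{1-\varepsilon}$. The same holds for the factor $m^b$, for every constant $b$.*

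*Proof.* Let $g\ge11$ be an integer constant. We apply (H1), and let $G=G(\varphi,\ell)$, with $N$, $k$ and $\delta$ as in Section 3. We can assume that $\delta\le1/(4g^2)$. Let $h=\binom k2$. If $G$ has fewer than $h$ edges, then the formula is unsatisfiable, and we stop.

Let $H$ consist of $N^3$ disjoint copies of $G$. The tools are the edges of $H$, so $m\le N^5$. We set $C=m-h$. We choose a probability $p$ with
$$N^{-2}\le p^k\le N^{-1}.$$
The allowed interval for $p$ has length at least $N^{-2}$, so $p$ can be a binary fraction with $O(\log N)$ digits.

We create $n=N^g$ jobs independently. For job $j$, we put each vertex of $H$ into a set $A_j$ independently with probability $p$. The job consists of all edges of $H$ that have an endpoint outside $A_j$. If some job has more than $C$ tools, then we declare the formula unsatisfiable.

Assume first that the formula is satisfiable, and fix a $k$-clique of $G$. Each copy of this clique lies in $A_j$ with probability at least $N^{-2}$, independently of the other copies. Hence the probability that some $A_j$ contains no copy is at most
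$$N^g\left(1-N^{-2}\right)^{N^3}\le N^ge^{-N}=o(1).$$
Otherwise, consider for each copy the set of all tools except the $h$ edges of its clique. These are $N^3$ sets of size $C$, and every job is contained in one of them. In particular, no job is too large, and Lemma 1(a) gives
$$\mathrm{opt}\le N^3C\le N^8.$$

Assume now that the formula is unsatisfiable. We claim that any $h$ edges of $H$ touch at least $gk$ vertices. Take a set of fewer than $gk$ vertices, and consider its $v$ vertices in one copy of $G$. If $v\ge k$, then they span at most $\delta v^2/2\le\delta gkv/2$ edges. If $v<k$, then they span at most
$$\tfrac12\min\{v^2,\delta k^2\}\le\tfrac12\sqrt\delta\,kv$$
edges. In both cases, this is at most $kv/(4g)$. Summing over the copies, the set spans fewer than $k^2/4\le h$ edges, which proves the claim.

A fixed set of $gk$ vertices lies in $A_j$ with probability $p^{gk}\le1/n$. The probability that it lies in at least $N^2$ of the sets $A_j$ is thus at most
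$$\binom n{N^2}n^{-N^2}\le\frac1{(N^2)!}.$$
There are at most $(N^4)^{gk}=2^{O(N\log N)}$ such vertex sets. Hence with probability $1-o(1)$, each of them lies in fewer than $N^2$ of the sets $A_j$.

Now consider any set of at most $C$ tools. It leaves at least $h$ holes, which touch at least $gk$ vertices. It can only contain job $j$ if all these vertices are in $A_j$, so it contains fewer than $N^2$ jobs. By Lemma 1(b) with $x=0$, every schedule costs at least
$$N^{g-2}-1>N^{g-3}.$$

An algorithm with ratio at most $N^{g-11}$ therefore distinguishes the two cases: we accept if its schedule costs at most $N^{g-3}$. We have $n^{1-\varepsilon}\le N^{g-11}$ for $g\ge11/\varepsilon$, and $m^b\le N^{g-11}$ for $g\ge5b+11$. The entire procedure takes time $N^{O(1)}=2^{o(\mu)}$ and errs with probability $o(1)$, which contradicts the randomized ETH. ∎

The same instances need at most $N^3$ groups in the first case, and more than $N^{g-2}$ groups in the second. Hence the theorem also holds for job grouping, where the ratio $n$ is again trivial.

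We do not know whether Theorem 3 holds under P $\ne$ NP alone. Our proof only uses ETH to obtain a hard gap between a $k$-clique and density at most $\delta$, for arbitrarily small constant $\delta$. If this gap is NP-hard, then the theorem holds unless NP $\subseteq$ BPP.

## 7 Jobs with two tools

The jobs in the previous sections are very large, and the constructions break if the magazine is enlarged by a constant factor. We now remove both limitations, at the price of a smaller gap.

For a similar purpose, [19] replaces an input group by a long chain of small computations that access the group repeatedly. We cannot prescribe such a chain, since our jobs have no dependencies. Instead, a group becomes a clique of two-tool jobs, which is cheap to process when the entire group is in the magazine.

The difficulty is again that every job must belong to a good group. Most edges of $G(\varphi,\ell)$ may lie in no $k$-clique, and we cannot recognize the useful ones. We therefore first rewrite the formula such that small parts of a random solution reveal nothing about the original satisfying assignment.

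**Theorem 4.** *Assume ETH. There is a constant $c$ such that, for $f(n)=n^{1/(\log\log n)^c}$, no polynomial-time algorithm always finds a schedule for capacity $f(n)\cdot C$ with cost at most $f(n)\cdot\mathrm{opt}$. Here $\mathrm{opt}$ refers to capacity $C$. This holds even if the jobs are the edges of a bipartite graph on the tools.*

*Proof (with details in Appendix A).* We apply (H1), and transform the resulting formula $\varphi$ into a 3-CNF formula $\psi$. This formula also has the properties in (H1), with other constants $d$ and $\eta$. Its $\nu$ variables are partitioned into blocks of constant size, and we call a set of variables *sparse* if it has at most 4 variables in each block.

If $\varphi$ is satisfiable, then there is a distribution on the satisfying assignments of $\psi$, which we call the *random solution*. For every sparse set $W$ and every assignment $\alpha$ to $W$, the probability $\pi(W,\alpha)$ that the random solution agrees with $\alpha$ can be computed from $\varphi$ alone. The construction is in Appendix A.1, and the claim about $\pi$ is Lemma 5. The computation takes time $2^{O(|W|)}\nu^{O(1)}$, it is also defined when $\varphi$ is unsatisfiable, and each nonzero value is at least $2^{-O(|W|)}$.

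Let $G=G(\psi,\ell)$, with $N$, $k$ and $\delta$ as in Section 3, and let $\theta=\ell/\nu$. Then $\delta=2^{-\gamma\nu\theta^4}$. Since $\theta$ tends to 0 only polylogarithmically, any quantity of the form $\nu^{O(1)}$ or $2^{O(\nu\theta^5)}$ is at most $\delta^{-o(1)}$.

An edge $e$ of $G$ defines an assignment to at most $2\ell$ variables. If these form a sparse set, then we call $e$ sparse, and write $\pi(e)$ for the corresponding value of $\pi$. For $i\ge0$, let $E_i$ be the set of sparse edges with
$$2^{-i-1}<\pi(e)\le2^{-i}.$$
Only $O(\ell)$ of these classes are nonempty, and we can compute all of them in time $N^{O(1)}$.

If $\varphi$ is satisfiable, then the random solution defines a random $k$-clique of $G$, which contains a sparse edge $e$ with probability exactly $\pi(e)$. Hence $\sum_e\pi(e)$ equals the number of unordered pairs of distinct $\ell$-sets with a sparse union. By Lemma 6, this number is at least $k^2\,2^{-O(\nu\theta^5)}$. Thus some class satisfies
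$$|E_i|\cdot2^{-i}\ge k^2\delta^{1/10}.\tag{1}$$
If there is no such class, then we declare $\varphi$ unsatisfiable. Otherwise, we fix one.

The tools are a left copy and a right copy of each vertex of $G$. We orient each edge of $E_i$ arbitrarily, and create a job from the left copy of its tail and the right copy of its head. Thus $n=|E_i|$. We set $C=2k$, so that both copies of a $k$-clique exactly fill the magazine.

Assume that $\varphi$ is satisfiable, and draw $\lceil2^{i+1}\ln(2n)\rceil$ independent random cliques. Each edge of $E_i$ is missed by all of them with probability at most $1/(2n)$, so some outcome covers $E_i$. By Lemma 1(a) and (1),
$$\mathrm{opt}=O(k\,2^i\log n)\le\frac nk\,\delta^{-1/5}.$$

Now assume that $\varphi$ is unsatisfiable. Let $\lambda=\lfloor\delta^{-1/5}\rfloor$, and consider a magazine of capacity $C'=2\lambda k$. Any $4\lambda k$ tools come from at most $4\lambda k$ vertices, so by (H2) they contain at most $\beta=8\delta\lambda^2k^2$ jobs. By (1), we have $n/\beta\ge\delta^{-1/2}/8\ge2$. Lemma 1(b) with $x=2\lambda k$ shows that every schedule costs at least
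$$2\lambda k\cdot\frac n{2\beta}=\frac n{8\delta\lambda k}\ge\frac n{8k}\,\delta^{-4/5}.$$

An algorithm with capacity $\lambda C$ and ratio $\lambda$ has cost at most $(n/k)\,\delta^{-2/5}$ in the satisfiable case. It therefore distinguishes the two cases, in time $N^{O(1)}=2^{o(\mu)}$.

It remains to express $\lambda$ in terms of $n$. We have $2^\ell\le k^2\delta^{1/10}\le n\le N^2$, so $\log n=O(\nu)$ and $\log\log n=\Theta(\log\nu)$. Since $\log\lambda=\Omega(\nu/\log^{4a+4}\nu)$, we get $\lambda\ge f(n)$ for $c=4a+5$. ∎

## A Details of the construction for two tools

### A.1 The formula $\psi$

All sums of Boolean values in this section are modulo 2. Let each variable of $\varphi$ occur in at most $d$ clauses, and let $r=4d+5$. We replace each variable $x$ by $r$ *shares* $x_1,\dots,x_r$, whose sum represents $x$.

Consider a clause of $\varphi$, whose literals we may assume to be on distinct variables. The indicator that a literal is false is a sum of $r$ terms, each depending on one share. For $\neg x$, it is $x_1+\dots+x_r$, and for $x$, it is $(x_1+1)+x_2+\dots+x_r$. We multiply these sums over the literals of the clause, and expand the product into $v_1+\dots+v_R$, where $r\le R\le r^3$. Each $v_i$ depends on one share of each variable in the clause. The clause is satisfied exactly when $\sum_iv_i=0$.

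The gadget of the clause is a table of new variables, with $R$ rows and 5 columns. The table is *valid* if row $i$ sums to $v_i$ for every $i$, and each column sums to 0. A valid table exists exactly when $\sum_iv_i=0$.

We check each row and each column by its own constant-size circuit of fan-in 2, with a new variable for every gate. The gate definitions and the final checks are constraints on at most three variables, and we write them as 3-clauses. These clauses form $\psi$.

The entries and gate variables of a row *belong to* that row, and the gate variables of a column belong to that column. When the clauses are satisfied, a variable of row $i$ is determined by the entries of this row and the shares in $v_i$. A variable of a column is determined by the entries of this column.

Each gadget has constant size, so $\psi$ has size $O(|\varphi|)$, and each variable occurs in a bounded number of clauses. Any assignment to $\psi$ defines an assignment to $\varphi$ by summing the shares, and each violated clause of $\varphi$ forces a violated clause in its own gadget. Hence $\psi$ has the properties in (H1).

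The shares of one variable of $\varphi$ form a block, and so do the new variables of one gadget. If $\varphi$ is satisfiable, then we fix a satisfying assignment and define the random solution as follows. We choose the shares of each variable uniformly subject to their sum. We then choose each table independently and uniformly among the valid ones, and evaluate the gates.

### A.2 Sparse sets of variables

**Lemma 5.** *Given a sparse set $W$ and an assignment $\alpha$ to $W$, we can compute a number $\pi(W,\alpha)$ in time $2^{O(|W|)}\nu^{O(1)}$. This number is either 0 or at least $2^{-O(|W|)}$. If $\varphi$ is satisfiable, then it is the probability that the random solution agrees with $\alpha$.*

*Proof.* We mark a row or column if a variable of $W$ belongs to it. Each table has at most 4 marks, so it has an unmarked row and an unmarked column. We mark a share if it is in $W$, or if it occurs in $v_i$ for a marked row $i$. Each variable of $\varphi$ has at most $4+4d<r$ marked shares. In the random solution, the marked shares are therefore independent uniform bits.

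Call a table *relaxed* if every marked row $i$ sums to $v_i$, and every column sums to 0. As there is an unmarked row, the relaxed tables form a nonempty affine space, and this space depends only on the marked shares.

Consider the following experiment. We choose the marked shares uniformly, choose a uniform relaxed table in each gadget that meets $W$, and evaluate the variables of $W$. Let $\pi(W,\alpha)$ be the probability of obtaining $\alpha$. The experiment uses $O(|W|)$ random bits, which gives both the running time and the bound on nonzero values.

Now let $\varphi$ be satisfiable, and condition on all shares of the random solution. In each gadget, we then have $\sum_iv_i=0$. Fix an unmarked column. Given a relaxed table, we correct the sum of each unmarked row $i$ to $v_i$ by flipping, if needed, its entry in this column. The number of flips is even, since both the sum of all entries and $\sum_iv_i$ are 0. Hence the result is a valid table.

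This correction is an affine map that fixes every valid table. It thus maps the uniform distribution on relaxed tables to the uniform distribution on valid tables. It does not change any marked row or column, so it does not change the variables of $W$. The experiment and the random solution therefore give the same distribution on $W$. ∎

**Lemma 6.** *The number of unordered pairs of distinct $\ell$-sets of variables with a sparse union is at least $k^2\,2^{-O(\nu\theta^5)}$.*

*Proof.* Choose two sets $A$ and $A'$ by putting each variable into each of them independently with probability $2\theta$. A block has constant size, so it meets $A\cup A'$ in at least 5 variables with probability $O(\theta^5)$. The blocks are independent, and there are at most $\nu$ of them. Hence $A\cup A'$ is sparse with probability at least $2^{-O(\nu\theta^5)}$.

By the Chernoff bound, the probability that $A$ or $A'$ has fewer than $\ell$ elements is at most $2e^{-\ell/4}$. This is negligible in comparison, because $\nu\theta^5=o(\ell)$.

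Conditioned on both sets having at least $\ell$ elements, choose a uniform $\ell$-subset of each. These are two independent uniform $\ell$-sets, and their union is sparse whenever $A\cup A'$ is. Thus at least $k^2\,2^{-O(\nu\theta^5)}$ ordered pairs of $\ell$-sets have a sparse union. Since $k\ge2^\ell$ and $\nu\theta^5\to\infty$, removing the $k$ pairs of equal sets and dividing by 2 preserves this bound. ∎
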